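# UNSUPERSTABLE HOMOGENEOUS STRUCTURES HAVE MANY ELEMENTARY SUBMODELS: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

## Abstract

Hyttinen and Shelah proved that a stable unsuperstable homogeneous structure $\mathbf M$ has $2^\kappa$ non-isomorphic elementary submodels in every large enough regular power $\kappa<|\mathbf M|$. We give a direct proof, which needs no independence relation and no theory of primary models.

&nbsp;

Fix a stable, unsuperstable homogeneous structure $\mathbf M$ of strongly inaccessible cardinality, and let $\lambda(\mathbf M)$ be the first cardinal in which it is stable. The first-order theory of $\mathbf M$ may be unstable. Nonstructure for the elementary submodels of $\mathbf M$ was obtained in [Hy] in the presence of Skolem functions, and in [HS2] without them. We prove the main theorem of [HS2] in the stronger form of [HS3] Theorem 4.3, which omits the hypothesis $\kappa^\omega=\kappa$ and also excludes embeddings.

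**1 Theorem.** *Write $\lambda$ for the first regular cardinal $\ge\lambda(\mathbf M)$. For every regular $\kappa$ with $\lambda<\kappa<|\mathbf M|$, there are $2^\kappa$ elementary submodels of $\mathbf M$ of power $\kappa$, none of which embeds elementarily into another. In particular, they are pairwise non-isomorphic.*

The proof in [HS2], on which [HS3] relies, uses the independence calculus of [HS1] to build a tree of saturated models. It then builds primary models over the tree, together with a coherent family of automorphisms, and rearranges their constructions to show that they are independent.

Here there is no tree of models. We list tuples one at a time, each with a label, and require each type to be *anchored* (Definition 3). A single induction along the list (Lemma 6) both lets the construction continue and computes the invariant of the resulting model. The elements that used to sit on the branches of the tree are supplied by saturation.

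Several ideas are inherited. Coding stationary sets by ladders is Shelah's method from [Sh2] VIII. The conclusion of Lemma 6 is a form of the strong independence of [HS2]. Its use to transfer isolation comes from the proof of [HS2] Lemma 4, which builds on [Sh2] XII.4. Lemma 2 and the average types in Lemma 4 are classical, see [Sh1] and [HS1]. We prove what we need of all these.

A *set* is a subset of $\mathbf M$ of power $<|\mathbf M|$, and *small* means of power $<\lambda$. The letters $a,b,c,d,e,m$ denote finite tuples, and $a\equiv_A b$ means $t(a,A)=t(b,A)$. By homogeneity, elementary maps between sets extend to automorphisms of $\mathbf M$. An automorphism is *over* $A$ if it fixes $A$ pointwise. A *type* over $Y\subseteq\mathbf M$, where $Y=\mathbf M$ is allowed, is a complete type in finitely many variables whose restrictions to finite sets are realized in $\mathbf M$. We quote three basic facts.

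- (F1) Every type over a set is realized in $\mathbf M$ ([HS1] Lemma 1.1).
- (F2) An infinite indiscernible set over $C$ extends to one of power at least $\lambda$ ([HS1] Lemma 1.2 (iii)).
- (F3) $\lambda$ is uncountable, and there are at most $\lambda$ types over any set of power $\le\lambda$ ([HS1] Corollary 1.3 and Theorem 1.17).

Unsuperstability means $\kappa(\mathbf M)>\omega$. By the definition of $\kappa(\mathbf M)$, we can therefore fix $a^*$ and pairs $e^*_n=b^*_nc^*_n$, $n<\omega$, such that

(∗) $b^*_n$ and $c^*_n$ belong to an infinite indiscernible set over $e^*_0\dots e^*_{n-1}$, and $a^*b^*_n\not\equiv a^*c^*_n$.

A set $N$ is *saturated* if it realizes all types over its small subsets. In that case, if $D\subseteq N$ is small and $|P|\le\lambda$, some automorphism over $D$ maps $P$ into $N$: list $P$ in order type $\le\lambda$ and choose the images one by one.

A type $p$ over $Y$ *splits* over $D\subseteq Y$ if it contains $\phi(x,m)$ and $\neg\phi(x,m')$ for some $\phi$ and some $m\equiv_D m'$. Non-splitting is preserved when $D$ grows. We say that $t(d,D)$ *isolates* $t(d,A)$ if $d'\equiv_D d$ implies $d'\equiv_A d$.

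**2 Lemma.**

*(i) For every type $p$ over $Y\subseteq\mathbf M$ there is a small $D\subseteq Y$ over which $p$ does not split.*

*(ii) Let $q$ be a type over a small subset $B$ of a set $A$. There are a realization $d$ of $q$ and a small $D$ with $B\subseteq D\subseteq A$ such that $t(d,D)$ isolates $t(d,A)$.*

**Proof.** Let $\mu$ be least with $2^\mu>\lambda$. Then $\mu\le\lambda$ and $2^{<\mu}\le\lambda$. From a failure of either part we obtain $2^\mu$ types over a set of power $\le\lambda$, contrary to (F3).

(i) If this fails, choose $m_i,m_i'\in Y$ for $i<\mu$ witnessing that $p$ splits over $D_i=\bigcup_{j<i}m_jm'_j$. Let $d$ realize $p\restriction D_\mu$. Define elementary maps $g_s$ with domain $D_i$, for $s\in 2^i$ and $i\le\mu$, increasing along branches, so that
$$g_{s^\frown0}(m_i)=g_{s^\frown1}(m'_i)\qquad(s\in 2^i,\ i<\mu).$$
This is possible because $m_i\equiv_{D_i}m_i'$. Extend each $g_s$, $s\in2^\mu$, to $d$. The images of $d$ have distinct types over the union of the ranges of the maps $g_s$, $s\in 2^{<\mu}$.

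(ii) If this fails, every extension of $q$ to a small subset of $A$ has two contradictory extensions with finitely many new parameters from $A$. Iterate this $\mu$ times, taking unions at limits. The $2^\mu$ branches give pairwise contradictory types, each realized by (F1), which together use at most $\lambda$ parameters. $\square$

**3 Definition.** *Let $D\subseteq A$ be small. The type $t(d,A)$ is anchored in $D$ if*

*(A1) it does not split over $D$, and*

*(A2) for every small $B\subseteq A$, every saturated set containing $D$ realizes $t(d,B)$.*

Both conditions persist when $D$ is replaced by a larger small subset of $A$. We use two kinds of anchored types.

**4 Lemma.**

*(i) If $D\subseteq A$ is small and $t(d,D)$ isolates $t(d,A)$, then $t(d,A)$ is anchored in $D$.*

*(ii) Let $C\subseteq N\subseteq A$, with $C$ finite and $N$ saturated. Let $b\ne c$ belong to an infinite indiscernible set over $C$. Then there is a pair $b'c'\equiv_C bc$ such that $b'\equiv_A c'$ and $t(b'c',A)$ is anchored in a small subset of $N$.*

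**Proof.** (i) Condition (A2) is immediate. For (A1), let $m,m'\in A$ and let $\sigma$ be an automorphism over $D$ with $\sigma(m)=m'$. Then $dm\equiv\sigma(d)m'\equiv dm'$, the second equivalence by isolation.

(ii) Enlarge the indiscernible set by (F2), and choose pairwise distinct members $b^\xi,c^\xi$, $\xi<\lambda$. Put $e^\xi=b^\xi c^\xi$, $P_\xi=\bigcup_{\zeta<\xi}e^\zeta$ and $P=P_\lambda$. Given $m$, Lemma 2 (i) yields $\xi<\lambda$ such that $t(m,P)$ does not split over $P_\xi$. By indiscernibility it follows that
$$e^\zeta\equiv_m e^\xi\quad\text{and}\quad b^\zeta\equiv_m c^\zeta\qquad(\xi\le\zeta<\lambda).$$
So the formulas satisfied by $e^\zeta$ for all large $\zeta$ form a type $p$ over $\mathbf M$. Since $\lambda$ is regular, the restriction of $p$ to any small set is realized in $P$.

By Lemma 2 (i), $p$ does not split over some small $D$. After moving the $e^\xi$, $p$ and $D$ by an automorphism over $C$, we may assume $D\subseteq N$. Let $b'c'$ realize $p\restriction A$. Then $b'c'\equiv_C bc$, $b'\equiv_A c'$, and (A1) holds.

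For (A2), let $B\subseteq A$ be small and let $N'\supseteq D$ be saturated. Take an automorphism $\sigma$ over $D$ with $\sigma(P)\subseteq N'$. Non-splitting gives $\sigma(p)=p$. Hence if $e\in P$ realizes $p\restriction\sigma^{-1}(B)$, then $\sigma(e)\in N'$ realizes $p\restriction B$. $\square$

Next we describe the labels. Let $\kappa$ be as in Theorem 1 and fix $S\subseteq\{\delta<\kappa\mid \mathrm{cf}(\delta)=\omega\}$. For each $\delta\in S$ choose a *ladder* $L_\delta$, that is, a cofinal subset of $\delta$ of order type $\omega$. Let $U$ consist of the unions of a finite subset of $\kappa$ with finitely many ladders (possibly none).

If $\delta$ is a limit ordinal and $\gamma\in S-\{\delta\}$, then $L_\gamma\cap\delta$ is bounded in $\delta$. This has three consequences.

- Distinct ladders have finite intersection, so $U$ is closed under $\cap$ as well as $\cup$.
- Each $u\in U$ contains only finitely many ladders, and these cover all but finitely many of its points.
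- If $u\in U$ and $\delta\notin S$ is a limit ordinal, then $u\cap\delta$ is bounded in $\delta$.

Order the members $u$ of $U$ first by $\sup u$, then by the number of ladders contained in $u$, and then by the number of points of $u$ outside these ladders. Break ties by any well-ordering. The result is a well-ordering of $U$ in which $v$ precedes $u$ whenever $v\subsetneq u$ or $\sup v<\sup u$.

**5 Definition.** *Given tuples $d_i$ with labels $u_i\in U$, for $i<\theta<|\mathbf M|$, put*
$$A_i=\bigcup_{j<i}d_j,\qquad N_u=\bigcup\{d_j\mid j<\theta,\ u_j\subseteq u\}\quad(u\in U).$$
*The sequence $(d_i,u_i)_{i<\theta}$ is a system if for every $i<\theta$*

*(a) there is a small $X_i\subseteq\{j<i\mid u_j\subseteq u_i\}$ such that $t(d_i,A_i)$ is anchored in $D_i=\bigcup_{j\in X_i}d_j$, and*

*(b) for every $v\in U$ with $v\subsetneq u_i$, the set $N_v$ is saturated and contained in $A_i$.*

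**6 Lemma.** *In a system, let $v,w\in U$, let $m\in N_v$, and let $D\subseteq N_w$ be small. Then there is $m'\in N_{v\cap w}$ with $m'\equiv_D m$.*

**Proof.** Choose a small $X\subseteq\theta$ containing indices that witness $m\in N_v$ and $D\subseteq N_w$. Since $\lambda$ is regular and uncountable, we can arrange that $X_i\subseteq X$ for all $i\in X$. By induction on $i\in X$ we define an elementary map $f$ on $\bigcup_{i\in X}d_i$ such that
$$f(d_i)\in N_{u_i\cap w},\qquad\text{and}\qquad f(d_i)=d_i\ \text{ if }u_i\subseteq w.$$
Then $f$ fixes $D$, and $m'=f(m)$ is as required.

Suppose $f$ is defined on $B=\bigcup\{d_j\mid j\in X,\ j<i\}$. This is a small set with $D_i\subseteq B\subseteq A_i$.

*Case 1: $u_i\subseteq w$.* Then $f$ fixes $D_i$ pointwise. Moreover $f(B)\subseteq A_i$, because each earlier $f(d_j)$ either equals $d_j$ or, by (b), lies in $N_{u_j\cap w}\subseteq A_j$. So (A1) gives $d_ie\equiv d_if(e)$ for every $e\in B$, and we may put $f(d_i)=d_i$.

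*Case 2: $u_i\not\subseteq w$.* The set $N=N_{u_i\cap w}$ is saturated by (b). It contains $f(D_i)$, because $u_j\subseteq u_i$ for $j\in X_i$. Extend $f$ to an automorphism $\sigma$. By (A2), $\sigma^{-1}(N)$ contains some $d\equiv_B d_i$. Put $f(d_i)=\sigma(d)$. $\square$

**7 Lemma.** *There is a system in which every $N_u$ is saturated and of power $\le\lambda$, together with pairs $e_w=b_wc_w\in N_w$ for the finite nonempty $w\subseteq\kappa$, with the following properties. If $w=\{\beta_0<\dots<\beta_n\}$ and $w_k=\{\beta_0,\dots,\beta_k\}$, then*

*(1) $e_{w_0}\dots e_{w_n}\equiv e^*_0\dots e^*_n$,*

*(2) $b_w$ and $c_w$ have the same type over $\bigcup\{N_u\mid\sup u<\beta_n\}$.*

**Proof.** We go through $U$ in its well-ordering. At stage $w$ we append at most $\lambda$ tuples, all labelled $w$, so that $N_w$ becomes saturated. Later stages do not change $N_w$, so condition (b) holds throughout. For (a), it suffices to anchor each new type in a small subset of the current $N_w$. Only countably many members of $U$ are subsets of $w$, so $|N_w|\le\lambda$ at all times. Below, $A$ is the union of the tuples listed so far, and $N_w$ also has its current value.

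*Adding the pair.* If $w=\{\beta_0<\dots<\beta_n\}$ is finite and nonempty, the stage begins with $e_w$. The set $N=N_{w-\{\beta_n\}}$ is saturated and contains $C=\bigcup_{k<n}e_{w_k}$. By (1) at the earlier stages, some automorphism $\sigma$ sends $e^*_k$ to $e_{w_k}$ for all $k<n$. By (∗), Lemma 4 (ii) applies to $C\subseteq N\subseteq A$ and $\sigma(b^*_n),\sigma(c^*_n)$. Append the resulting pair as $e_w$. Then (1) holds. So does (2), since the stages $u$ with $\sup u<\beta_n$ are finished.

*Saturating $N_w$.* Now let $w$ be arbitrary, and let $q$ be a type over a small subset of $N_w$. By Lemma 2 (ii), there are a realization $d$ of $q$ and a small $D\subseteq N_w$ such that $t(d,D)$ isolates $t(d,N_w)$.

In fact $t(d,D)$ isolates $t(d,A)$. To see this, let $d'\equiv_D d$ and $m\in A$. The tuple $m$ lies in some $N_v$. By Lemma 6, applied to the system built so far, there is an automorphism $\tau$ over $D$ with $\tau(m)\in N_w$. Both $\tau(d)$ and $\tau(d')$ realize $t(d,D)$, so they have the same type over $\tau(m)$. Thus $d\equiv_m d'$. By Lemma 4 (i), we may append $d$.

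Repeat this for $\lambda$ steps, with the following bookkeeping. Write the initial $N_w$ as an increasing union of small sets $E_\xi$, $\xi<\lambda$, and fix disjoint sets $Z_\xi\subseteq\lambda-\xi$ of power $\lambda$. Let $B_\xi$ consist of $E_\xi$ and the tuples appended in the first $\xi$ steps. By (F3), the steps in $Z_\xi$ suffice to realize all types over the small set $B_\xi$. Every small subset of the final $N_w$ lies in some $B_\xi$, so $N_w$ is saturated. $\square$

For this system put
$$\mathcal A=\bigcup_{u\in U}N_u,\qquad \mathcal A_\alpha=\bigcup\{N_u\mid\sup u<\alpha\}\quad(\alpha<\kappa).$$
As a directed union of saturated sets, $\mathcal A$ is an elementary submodel of $\mathbf M$, by the Tarski–Vaught test. The sets $\mathcal A_\alpha$ form a continuous increasing chain with union $\mathcal A$, and $|\mathcal A_\alpha|\le|\alpha|+\lambda<\kappa$. The tuples $b_{\{\alpha\}}$ and $c_{\{\alpha\}}$ are distinct and have the same type over $\mathcal A_\alpha$, so $\mathcal A_\alpha\ne\mathcal A$. As $\kappa$ is regular, $|\mathcal A|=\kappa$. The chain determines $S$:

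**8 Lemma.** *A limit ordinal $\delta<\kappa$ belongs to $S$ if and only if there is $a\in\mathcal A$ such that $t(a,\mathcal A_\delta)$ splits over $\mathcal A_\alpha$ for every $\alpha<\delta$.*

**Proof.** Suppose $\delta\in S$. Write $L_\delta=\{\beta_0<\beta_1<\dots\}$ and $w_n=\{\beta_0,\dots,\beta_n\}$. The pairs $e_{w_n}$ lie in $N_{L_\delta}\cap\mathcal A_\delta$, and $(e_{w_n})_{n<\omega}\equiv(e^*_n)_{n<\omega}$ by (1). Since $N_{L_\delta}$ is saturated and $\lambda>\omega$, it contains a tuple $a$ with
$$a\,(e_{w_n})_{n<\omega}\equiv a^*(e^*_n)_{n<\omega}.$$
Then $ab_{w_n}\not\equiv ac_{w_n}$ by (∗). So by (2), $t(a,\mathcal A_\delta)$ splits over every $\mathcal A_{\beta_n}$, and hence over every $\mathcal A_\alpha$ with $\alpha<\delta$.

Suppose $\delta\notin S$, and let $a\in N_u$. Choose $\alpha$ with $\sup(u\cap\delta)<\alpha<\delta$. Let $m,m'\in\mathcal A_\delta$ have the same type over $\mathcal A_\alpha$, and take $w\in U$ with $\sup w<\delta$ and $m,m'\in N_w$. Lemma 6 gives $a'\in N_{u\cap w}\subseteq\mathcal A_\alpha$ with $a'\equiv_{mm'}a$. Then
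$$am\equiv a'm\equiv a'm'\equiv am'.$$
So $t(a,\mathcal A_\delta)$ does not split over $\mathcal A_\alpha$. $\square$

**Proof of Theorem 1.** The set $\{\delta<\kappa\mid\mathrm{cf}(\delta)=\omega\}$ contains $\kappa$ pairwise disjoint stationary sets ([Sh2] Appendix, Theorem 1.3). Index them as $T_{i,k}$, for $i<\kappa$ and $k<2$. For $g:\kappa\to2$ put $S_g=\bigcup_{i<\kappa}T_{i,g(i)}$. Then $S_g-S_{g'}$ is stationary whenever $g\ne g'$. So let $\mathcal A$ and $\mathcal B$ be the models built from sets $S$ and $R$ with $S-R$ stationary. It suffices to show that $\mathcal A$ does not embed elementarily into $\mathcal B$.

Suppose it does. After moving $\mathcal A$ and its chain by an automorphism of $\mathbf M$, we have $\mathcal A\subseteq\mathcal B$. By Lemma 2 (i) and the regularity of $\kappa$, for each $\alpha<\kappa$ there is $h(\alpha)<\kappa$ such that $\mathcal A_\alpha\subseteq\mathcal B_{h(\alpha)}$ and no type $t(m,\mathcal A)$ with $m\in\mathcal B_\alpha$ splits over $\mathcal A_{h(\alpha)}$. Choose $\delta\in S-R$ closed under $h$. Then $\mathcal A_\delta\subseteq\mathcal B_\delta$.

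Take $a\in\mathcal A$ as in Lemma 8 for $\delta\in S$. Since $\delta\notin R$, the same lemma gives $\alpha<\delta$ such that $t(a,\mathcal B_\delta)$ does not split over $\mathcal B_\alpha$. By the choice of $a$, there are $b,c\in\mathcal A_\delta$ with the same type over $\mathcal A_{h(\alpha)}$ and with $ab\not\equiv ac$. By the choice of $h$, the tuples $b$ and $c$ also have the same type over $\mathcal B_\alpha$. Thus $t(a,\mathcal B_\delta)$ splits over $\mathcal B_\alpha$, a contradiction. $\square$ Theorem 1.

## References

Statement numbers in [HS1], [HS2] and [HS3] refer to the arXiv versions.

[Hy] T. Hyttinen, On nonstructure of elementary submodels of an unsuperstable homogeneous structure, Mathematical Logic Quarterly 43 (1997).

[HS1] T. Hyttinen and S. Shelah, Strong splitting in stable homogeneous models, Annals of Pure and Applied Logic 103 (2000); arXiv:math/9911229.

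[HS2] T. Hyttinen and S. Shelah, On the number of elementary submodels of an unsuperstable homogeneous structure, Mathematical Logic Quarterly 44 (1998); arXiv:math/9702228.

[HS3] T. Hyttinen and S. Shelah, Main gap for locally saturated elementary submodels of a homogeneous structure, Journal of Symbolic Logic 66 (2001); arXiv:math/9804157.

[Sh1] S. Shelah, Finite diagrams stable in power, Annals of Mathematical Logic 2 (1970), 69–118.

[Sh2] S. Shelah, Classification Theory, second edition, Studies in Logic and the Foundations of Mathematics 92, North-Holland, 1990.
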